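# Compact cores and the ends of properly 3-realizable groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Funar, Lasheras and Repovš state that every end of a properly 3-realizable, quasi-simply filtered (qsf) group is semistable and has pro-(finitely generated free) fundamental pro-group. We replace their 3-dimensional argument by a short one that uses only the compact core theorem and the loop theorem. Like the original, our proof uses the qsf hypothesis only through published work of Funar and Otera, according to which qsf groups are tame combable. We show that this step cannot be avoided, and that its published proof has a gap, which we do not repair. For tame combable groups our proof is unconditional.

## 1. Introduction

Complexes are simplicial and locally finite. All 3-manifolds are triangulated and may have non-compact boundary.

Let $G$ be a finitely presented group.

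- $G$ is *properly 3-realizable* (P3R) if $G=\pi_1X$ for a finite 2-complex $X$ whose universal cover $\widetilde X$ is proper homotopy equivalent to a 3-manifold.
- $G$ is *qsf* if for each compact $C\subset\widetilde X$ there are a compact simply connected polyhedron $K$ and a map $f:K\to\widetilde X$ restricting to a homeomorphism $f^{-1}(C)\to C$. Here $X$ may be any finite complex with $\pi_1X=G$.

A complex $Y$ is *Tucker* if, for each finite subcomplex $K$, every component of $Y-K$ has finitely generated fundamental group. Mihalik and Tschantz [MT] proved that $G$ is *tame combable* if and only if the universal cover of some, equivalently every, finite complex with fundamental group $G$ is Tucker. The reader may take this as the definition.

Our subject is the main theorem of [FLR].

**Theorem 1** (Funar–Lasheras–Repovš). *If a finitely presented group is P3R and qsf, then each of its ends is semistable and has pro-(finitely generated free) fundamental pro-group.*

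### Previous work

The only proof of Theorem 1 that I know is the original one. It begins with a result on qsf manifolds quoted from Funar and Otera [FO] and a theorem on changing the 2-complex. These produce a 3-manifold with the Tucker property, which is then identified with a "standard model". The identification uses:

- the theorem of Funar and Thickstun [FT];
- the end-point compactification theorem of Edwards and Wall;
- the Poincaré conjecture;
- Tucker's missing boundary theorem [Tu];
- a reassembly of the manifold as an infinite connected sum.

Related results assume semistability instead of proving it. Brin and Thickstun [BT] describe the end 1-movable 3-manifolds. A one-ended semistable P3R group has pro-(finitely generated free) fundamental pro-group [CLQR, Theorem 5.1].

### What is new

The main contribution is a direct proof of the following statement.

**Theorem 2.** *Let $Y$ be a simply connected Tucker complex that is proper homotopy equivalent to a 3-manifold. Then every end of $Y$ is semistable, and its fundamental pro-group is represented by a tower of finitely generated free groups and surjections.*

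The proof uses none of the five ingredients above and needs no change of 2-complex. It requires no irreducibility and treats any number of ends at once. The idea is to enlarge a compact submanifold by a relative compact core of each complementary piece. Every remaining piece then has the fundamental group of its frontier, which is a planar surface.

Theorem 1 follows from Theorem 2 and this published statement.

**(FO)** [FO, Theorem 1.1]. *Every finitely presented qsf group is tame combable.*

*Deduction of Theorem 1.* Let $X$ be as in the definition of P3R. By (FO), $\widetilde X$ is Tucker. Apply Theorem 2 to $Y=\widetilde X$. ∎

### A caveat

The published proof of (FO) and the original proof of Theorem 1 rest on the same assertion about open manifolds of dimension at least five. Section 4 gives a counterexample to that assertion. It does not refute (FO) or Theorem 1, which concern groups, but I have not been able to repair the step. The position is therefore as follows.

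- Theorem 2 is proved in full. Hence Theorem 1 holds unconditionally for tame combable groups. These include all asynchronously automatic and all semihyperbolic groups [MT], and in particular the CAT(0) groups to which [FLR] apply their theorem.
- For a group known only to be qsf, the deduction above is conditional on (FO), and the original proof has the same gap.
- Any proof of Theorem 1 also proves (FO) for P3R groups (Proposition 6).

## 2. Tools

We use two classical theorems on 3-manifolds.

**Relative core theorem** (Scott [Sc], McCullough [Mc]). *Let $U$ be a connected 3-manifold with finitely generated fundamental group, and let $F\subset\partial U$ be a compact surface. Then there is a compact connected 3-dimensional submanifold $A\subset U$ such that $A\cap\partial U=F$ and $\pi_1A\to\pi_1U$ is an isomorphism.*

**Loop theorem** (Papakyriakopoulos; see [He, Chapter 4]). *Let $F$ be a connected surface in the boundary of a 3-manifold $A$. If $\pi_1F\to\pi_1A$ is not injective, then $A$ contains a properly embedded disc whose boundary lies in the interior of $F$ and is not null-homotopic in $F$.*

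We also use the basic facts about ends; see [Ge, Chapter 16]. The fundamental pro-group of an end is represented by the tower
$$\pi_1V_1\leftarrow\pi_1V_2\leftarrow\cdots,$$
where the $V_i$ form a cofinal sequence of connected neighbourhoods of the end and the base points lie on a proper ray. The end is semistable if and only if the tower is *Mittag-Leffler*: for each $i$, the images of $\pi_1V_j$ in $\pi_1V_i$ are eventually constant. In that case the eventual images form a pro-isomorphic tower of surjections. Proper homotopy equivalences preserve ends and their pro-groups.

Finally, finitely generated free groups are Hopfian: a surjection between free groups of the same finite rank is an isomorphism.

## 3. Proof of Theorem 2

Let $W$ be a 3-manifold proper homotopy equivalent to $Y$. Then $W$ is simply connected, and it suffices to prove the conclusion for $W$.

Call a compact connected 3-dimensional PL submanifold $C\subset W$ *clean* if $C\cap\partial W$ is a surface, possibly empty. Its frontier in $W$ is then a properly embedded surface. Regular neighbourhoods provide arbitrarily large clean submanifolds.

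The *pieces* of $C$ are the closures of the components of $W-C$. They are finitely many disjoint 3-manifolds. The frontier $\operatorname{Fr}U=U\cap C$ of a piece $U$ is connected. Otherwise some loop in $W$ would cross a component of $\operatorname{Fr}U$ exactly once, contradicting $\pi_1W=1$.

The first lemma is the known proper homotopy invariance of the Tucker property [Ot]. We include its proof.

**Lemma 3.** *Every piece $U$ of a clean submanifold $C$ has finitely generated fundamental group.*

*Proof.* Take proper maps $f:W\to Y$ and $g:Y\to W$ and a proper homotopy $h$ from $\mathrm{id}_W$ to $gf$. Choose a finite subcomplex $K\supset g^{-1}(C)$. Choose a compact subpolyhedron $D\subset W$ so large that $E=\overline{W-D}$ satisfies
$$f(E)\subset Y-K,\qquad h(E\times[0,1])\subset W-C.$$

The inclusion $E\to W-C$ then factors up to homotopy through $Y-K$. Since $Y$ is Tucker, the fundamental group of each of the finitely many components of $E\cap U$ maps into a finitely generated subgroup of $\pi_1U$.

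Now $U$ is obtained from $E\cap U$ by attaching finitely many cells. So these subgroups and finitely many further elements generate $\pi_1U$. ∎

Call a clean submanifold $N$ *good* if $\partial N$ is a union of 2-spheres and $\pi_1(\operatorname{Fr}V)\to\pi_1V$ is an isomorphism for every piece $V$ of $N$. In this case $\operatorname{Fr}V$ is a compact subsurface of a sphere, so $\pi_1V$ is finitely generated and free.

**Lemma 4.** *Every clean submanifold $C$ lies in a good one.*

*Proof.* By Lemma 3, each piece $U$ of $C$ has a compact core $A_U$ with $A_U\cap\partial U=\operatorname{Fr}U$. Put
$$N=C\cup\bigcup_U A_U.$$
Then $N\cap\partial W=C\cap\partial W$, so $N$ is clean.

By van Kampen's theorem, replacing each $U$ by $A_U$ does not change the fundamental group. Hence $\pi_1N\cong\pi_1W=1$. It follows that $H_1(N)=0$ and $H_2(N,\partial N)\cong H^1(N)=0$. Thus $H_1(\partial N)=0$, and $\partial N$ is a union of spheres.

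Let $V$ be a piece of $N$, and let $U$ be the piece of $C$ containing it. The surface $F=\operatorname{Fr}V$ is connected and planar. It lies in $\partial A_U$, and $F\cap C=\partial F$.

*The map $\pi_1F\to\pi_1U$ is injective.* Let $\Delta\subset A_U$ be a properly embedded disc with boundary in the interior of $F$. It misses $C$, and it separates $N$ because $\pi_1N=1$. The connected set $C$, and with it all of $\partial F$, lies on one side of $\Delta$. The part of $F$ on the other side is a compact planar surface whose only boundary curve is $\partial\Delta$, so it is a disc. By the loop theorem, $\pi_1F$ injects into $\pi_1A_U\cong\pi_1U$.

*The map $\pi_1F\to\pi_1V$ is an isomorphism.* The surface $F$ cuts $U$ into $V$ and the connected manifold $A^+=\overline{U-V}$. By the previous paragraph, $\pi_1F$ injects on both sides. So
$$\pi_1U=\pi_1A^+*_{\pi_1F}\pi_1V$$
is an amalgamated free product, whose two factors intersect exactly in $\pi_1F$. The first factor is the whole group, because $A^+\supset A_U$. Hence $\pi_1V=\pi_1F$. ∎

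Exhaust $W$ by good submanifolds $N_1\subset N_2\subset\cdots$, each a neighbourhood of the previous one. Fix an end and a proper ray defining it. Let $V_i$ be the piece of $N_i$ containing a tail of the ray, and put $F_i=\operatorname{Fr}V_i$.

The tower $(\pi_1V_i)$ consists of finitely generated free groups. It remains to prove that it is Mittag-Leffler.

**Lemma 5.** *For $j>i$, the image $H_j$ of $\pi_1V_j$ in $\pi_1V_i$ is a free factor.*

*Proof.* A change of base path only conjugates $H_j$, so we suppress base points. Since $N_j$ is good, $H_j$ is the image of $\pi_1F_j$.

Let $S$ be the component of $\partial N_j\cap V_i$ containing $F_j$. It is a compact subsurface of a sphere, it contains $F_j$ in its interior, and $\partial S\subset\partial F_i$. If $S$ is a sphere, then $H_j=1$. So assume that $\partial S\neq\emptyset$.

*The map $\pi_1S\to\pi_1V_i$ is an isomorphism.* The surface $F_i$ has non-empty boundary, so it is aspherical. Since $\pi_1F_i\to\pi_1V_i$ is an isomorphism, its inverse is induced by a retraction $r:V_i\to F_i$.

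Lift $r|_S$ to the connected cover $\widehat F\to F_i$ corresponding to $r_*(\pi_1S)$. Because $r$ fixes $\partial S$, the lift embeds $\partial S$ as a non-empty union of boundary circles of $\widehat F$. This union is null-homologous mod 2, since it bounds the image of $S$. In a connected surface, that forces it to be the entire boundary.

Thus $\partial\widehat F$ projects injectively to $\partial F_i$, with image $\partial S$. So the cover has one sheet and $\partial S=\partial F_i$. Consequently $r_*:\pi_1S\to\pi_1F_i$ is onto. Both surfaces are planar with the same number of boundary circles, so their fundamental groups are free of the same rank. Hence $r_*$ is an isomorphism, and so is $\pi_1S\to\pi_1V_i$.

*The image of $\pi_1F_j$ is a free factor of $\pi_1S$.* Since $S$ is planar, each component of $\overline{S-F_j}$ meets $F_j$ in one circle. Let $F_j^+$ be the union of $F_j$ with those components that are discs. Each other component deformation retracts to a graph containing its attaching circle. So $\pi_1F_j^+$ is a free factor of $\pi_1S$, and $\pi_1F_j$ maps onto it. ∎

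Fix $i$. By Lemma 5, $H_{j+1}$ is a retract of $\pi_1V_i$, and hence a retract of the intermediate subgroup $H_j$. By the Hopf property, a proper retract of a finitely generated free group has smaller rank. The chain $H_{i+1}\supset H_{i+2}\supset\cdots$ therefore stabilizes.

So the end is semistable. The eventual images form the required tower of finitely generated free groups and surjections. This proves Theorem 2. ∎

## 4. The passage from qsf to Tucker

This section is not used in the proof above. It justifies the caveat in the introduction.

### The Tucker property is necessary

**Proposition 6.** *If every end of a connected complex $Y$ has pro-(finitely generated free) fundamental pro-group, then $Y$ is Tucker.*

*Proof.* Let $K$ be a finite subcomplex and let $U$ be a component of $Y-K$. Each end of $Y$ lying in $U$ has a connected neighbourhood whose fundamental group maps to $\pi_1U$ through a finitely generated group.

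The space of these ends is compact. So, for a large compact polyhedral neighbourhood $D$ of $K$, every non-compact component of $\overline{Y-D}$ in $U$ lies in such a neighbourhood. The compact components have finitely generated fundamental groups.

Up to homotopy, $U$ is obtained from these finitely many components by attaching finitely many cells. As in Lemma 3, $\pi_1U$ is finitely generated. ∎

With Theorem 2, this gives a sharp statement that does not depend on (FO).

**Corollary 7.** *A P3R group satisfies the conclusion of Theorem 1 if and only if it is tame combable.*

### The gap

Both [FO, §3] and [FLR, §2.2] rely on the following assertion from [FG, §2.3].

> (∗) An open manifold of dimension at least 5 that is exhausted by compact simply connected submanifolds $M_j$ has a proper handle decomposition without 1-handles.

A manifold with such a decomposition is Tucker [FO, §3.2], and this is how both papers reach the Tucker property. We disprove (∗) by thickening a classical infinite knotting construction; compare [FA] and [ST].

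**Example 8.** Let $B_0\subset B_1\subset\cdots$ be copies of $D^2\times[0,1]$. Embed $B_{j-1}$ in $B_j$ as a regular neighbourhood of a trefoil-knotted arc joining the two end discs, with end discs going into the interiors of end discs. The union $Z=\bigcup_jB_j$ is a one-ended 3-manifold with boundary. It is exhausted by balls, so it is qsf.

Each $\overline{B_j-B_{j-1}}$ is a trefoil exterior; call its group $T_j$. Consecutive exteriors meet in an annulus that is meridional in both. Hence
$$\pi_1(Z-B_j)=T_{j+1}*_{\mathbb Z}T_{j+2}*_{\mathbb Z}\cdots .$$
This group is a strictly increasing union of subgroups, so it is not finitely generated. Moreover, the maps $\pi_1(Z-B_{j+1})\to\pi_1(Z-B_j)$ are injective and not surjective. Thus $Z$ is neither Tucker nor semistable.

Now let $M=\partial(Z\times D^3)$, an open 5-manifold, and let $p:M\to Z$ be the projection. For a connected subpolyhedron $Q\subset Z$,
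$$p^{-1}(Q)=(Q\times S^2)\cup\big((Q\cap\partial Z)\times D^3\big).$$
This space is obtained from $Q\times S^2$ by attaching cells of dimension at least 3, so its fundamental group is $\pi_1Q$.

Therefore $M$ is exhausted by the compact simply connected submanifolds $M_j=p^{-1}(B_j)\cong D^2\times S^3$, while $\pi_1(M-M_0)$ is not finitely generated. So $M$ is not Tucker, and (∗) is false. ∎

The faulty step in [FG] is the claim that the pairs $(\overline{M_{j+1}-M_j},\partial M_j)$ are 1-connected. In the example, the induced map of fundamental groups is the inclusion of a meridian subgroup $\mathbb Z$ in the trefoil group.

No cocompact group action is given on $Z$ or $M$, so the example does not contradict (FO). It does show that Theorem 2 is false if "Tucker" is replaced by "qsf". Any repair of (FO), even for P3R groups alone, must therefore use the group action in an essential way.
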